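\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\wt}{\widetilde}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\numberwithin{equation}{section}

\title[Standing waves with arbitrary charges]{Standing waves with arbitrarily prescribed charges for systems of Schr\"odinger equations: $L^2$-supercritical and Sobolev critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

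\begin{document}

\begin{abstract}
We study complex-valued solutions to gradient systems
\[
-\Delta u_i+\la_iu_i=g_i(u)\quad\text{in }\R^N,\ N\ge3,\qquad i\in\{1,\dots,K\},
\]
where $g=\nabla G$ and $G$ is invariant under a compact subgroup of $U(K)$ with pairwise nonparallel weights. For a general class of $L^2$-supercritical nonlinearities, with no condition on the sign or the strength of the coupling, we prove that every nonzero value of the conserved charges is attained by infinitely many standing waves. This covers wave mixing systems, spinor condensates, and orthonormal systems. We also prove that systems with Sobolev critical self-interactions have infinitely many normalized standing waves, for all masses and all $K$ and $N\ge3$. The solutions are concentric vortex rings and are found by a degree argument.
\end{abstract}

\maketitle

\section*{Introduction}
\setcounter{section}{1}

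This paper deals with the autonomous system
\begin{equation}\label{eq}
-\Delta u_i+\la_iu_i=g_i(u)\quad\text{in }\R^N,\qquad i\in\{1,\dots,K\},
\end{equation}
where $N\ge3$, $u\colon\R^N\to\C^K$, and $g$ is the gradient of $G\colon\C^K\to\R$ for the real scalar product $\langle\cdot,\cdot\rangle$. When $G$ has the corresponding phase symmetry, its solutions give standing waves $\Phi_i=e^{\ii\la_it}u_i$ of
\begin{equation}\label{eq:time}
\ii\partial_t\Phi+\Delta\Phi+g(\Phi)=0,
\end{equation}
a basic model for multicomponent condensates and interacting optical pulses.

If $G$ depends only on $|u_1|,\dots,|u_K|$, then \eqref{eq:time} conserves every mass $|u_i|_2^2$, where $|\cdot|_2$ is the $L^2$-norm. In many models the components exchange mass and only some combinations are conserved. If $G$ is invariant under $u_i\mapsto e^{\ii w_i\cdot\tau}u_i$, $\tau\in\R^m$, with \emph{weights} $w_i\in\mathbb Z^m$, then the conserved \emph{charge} and the energy are
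\[
Q(u):=\sum_{i=1}^K|u_i|_2^2\,w_i,\qquad J(u):=\int_{\R^N}\frac12|\nabla u|^2-G(u)\,dx.
\]
We ask which charges are carried by standing waves, i.e., for which $q\in\R^m$ one can solve
\begin{equation}\label{eq:q}
\begin{cases}
-\Delta u_i+(w_i\cdot\tau)u_i=g_i(u)\quad\text{in }\R^N,\quad i\in\{1,\dots,K\},\\
(\tau,u)\in\R^m\times H^1(\R^N,\C^K),\quad Q(u)=q.
\end{cases}
\end{equation}
Clearly $q$ has to lie in the convex cone generated by the weights. When the weights are the standard basis vectors $e_i$, \eqref{eq:q} is the problem of \emph{normalized solutions}
\begin{equation}\label{eq:rho}
-\Delta u_i+\la_iu_i=g_i(u),\qquad |u_i|_2=\rho_i,\qquad i\in\{1,\dots,K\}.
\end{equation}

Let $2_N:=2+4/N$ and $2^*:=2N/(N-2)$. If $G$ grows faster than $|u|^{2_N}$, then $J$ is unbounded from below on the constraint, and variational methods may lose part of the mass of some components. For the attractive cubic system of two equations in $\R^3$, Bartsch, Jeanjean, and Soave \cite{BJS} solved \eqref{eq:rho} when the coupling is small or large in terms of the masses. Results for all masses were obtained for certain systems with $K=2$ and $N\le4$ in \cite{BZZ,JZZ}, and infinitely many solutions for a symmetric repulsive system in \cite{BS}. For power nonlinearities in $\R^3$ and $K\ge3$, Mederski and Szulkin \cite{MSz} found one solution under an inequality linking masses and couplings, and left multiplicity open.

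Our starting point is the work of Mederski and Schino \cite{MS}, who looked for a theory of \eqref{eq:rho} with general nonlinearities, in the manner of Brezis and Lieb \cite{BL}, including Sobolev critical terms. They solve the relaxed problem $|u_i|_2\le\rho_i$ for every $K$ and $N$. For systems, they obtain all the equalities when $K=2$, $N\in\{3,4\}$, and a power-type coupling is large. Later work on Sobolev critical systems, e.g. \cite{BLZ,GHSZ}, treats two equations with restrictions on the parameters.

We show that, once one looks beyond real solutions of least energy, no restriction on $K$, $N$, or the charge is needed. Let $G_i(s):=G(se_i)$. We always assume the following.
\begin{itemize}
\item[(A0)] $G\in C^1(\C^K)$, $G(0)=0$, and $g(u)=o(|u|)$ as $u\to0$.
\item[(A1)] The weights $w_1,\dots,w_K\in\mathbb Z^m$ lie in an open half-space bounded by a hyperplane through $0$, no two of them are parallel, and
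\[
G(e^{\ii w_1\cdot\tau}u_1,\dots,e^{\ii w_K\cdot\tau}u_K)=G(u)=G(\bar u)\quad\text{for all }\tau\in\R^m,\ u\in\C^K.
\]
\end{itemize}
In the \emph{subcritical case} we assume that, for some $2_N<p\le\bar p<2^*$, $\alpha\in(0,1]$, and $C,R_0>0$, the following hold for every $i$ and all $s,|u|\ge R_0$.
\begin{itemize}
\item[(A2)] $0<pG_i(s)\le sG_i'(s)\le\bar pG_i(s)$.
\item[(A3)] $|g(u)|\le CG_i(|u|)/|u|$.
\item[(A4)] $|g(u)-g(v)|\le CG_i(|u|)|u|^{-1-\alpha}|u-v|^\alpha$ if $|u-v|\le|u|/2$. Moreover, $G_i'$ is locally Lipschitz on $[R_0,\infty)$ and $|G_i''(s)|\le CG_i(s)/s^2$ a.e.
\end{itemize}
The only sign condition is (A2), and it concerns only the coordinate axes at infinity. No monotonicity is required, and the coupling may be cooperative, competitive, or phase dependent.

We write $x=(re^{\ii\vartheta},z)\in\R^2\times\R^{N-2}$ and look for solutions of the form
\begin{equation}\label{eq:vortex}
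u_i(x)=\vp_i(r,z)e^{\ii k_i\vartheta},\qquad k_i\in\mathbb Z,\quad\vp_i\text{ real and radial in }z.
\end{equation}

\begin{Th}\label{th:1}
Assume (A0)--(A4). For every $q\ne0$ in the convex cone generated by $w_1,\dots,w_K$, problem \eqref{eq:q} has a sequence of exponentially decaying solutions of the form \eqref{eq:vortex} along which $J\to\infty$. The nonzero components have positive frequencies $w_i\cdot\tau$ and pairwise distinct winding numbers $k_i$.
\end{Th}

Noncommuting charges can be prescribed as well. Let $\Gamma\subset U(K)$ be a compact connected group. Let $\mathfrak h$ be the space of Hermitian matrices $\Lambda$ such that $e^{\ii t\Lambda}\in\Gamma$ for all $t$. If $G$ is $\Gamma$-invariant, the conserved charge $Q_\Gamma(u)$ is the orthogonal projection onto $\mathfrak h$ of the Gram matrix $(\int u_i\bar u_j\,dx)_{i,j}$.

\begin{Th}\label{th:2}
Let $G$ be $\Gamma$-invariant and satisfy (A0)--(A4), where the diagonal group in (A1) is a maximal torus of $\Gamma$. For every $v\in H^1(\R^N,\C^K)\setminus\{0\}$ there is a sequence of solutions $(\Lambda,u)\in\mathfrak h\times H^1(\R^N,\C^K)$ to
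\[
-\Delta u+\Lambda u=g(u),\qquad Q_\Gamma(u)=Q_\Gamma(v),
\]
along which $J\to\infty$.
\end{Th}

Thus every nonzero initial datum for \eqref{eq:time} has the same charges as infinitely many standing waves. Here are some examples, with $2_N<p<2^*$.
\begin{itemize}
\item \emph{Three-wave interaction.} Take $G=\frac1p\sum_{i=1}^3|u_i|^p+\beta\operatorname{Re}(u_1u_2\bar u_3)$ with $N\in\{3,4\}$ and $\beta\in\R$. The quantities $|u_1|_2^2+|u_3|_2^2$ and $|u_2|_2^2+|u_3|_2^2$ can be prescribed arbitrarily.
\item \emph{Spinor condensates.} Take $N=3$, any spin, and any quartic interaction which is positive away from $0$ and invariant under phase shifts, spin rotations, and conjugation. Every admissible pair of mass and total spin vector is attained.
\item \emph{Orthonormal systems.} Take $G=|u|^p/p$ and $\Gamma=U(K)$. Every nonzero Gram matrix is attained. In particular, the system for $K$ orthonormal functions, studied for $p<2_N$ in \cite{GLN}, has infinitely many solutions for every $K$.
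\item \emph{Prescribed masses.} Take any $p$-homogeneous $G\in C^{1,\alpha}_{\rm loc}$ which depends only on the moduli and has $G(e_i)>0$ for every $i$. A nonhomogeneous example is its product with $\ln(2+|u|^2)$.
\end{itemize}

In the \emph{critical case} we take $w_i=e_i$ and replace (A2)--(A4) with the following condition.
\begin{itemize}
\item[(A5)] $G(u)=\wt G(u)+\frac1{2^*}\sum_i\theta_i|u_i|^{2^*}$, where $\theta_i>0$ and $\wt g:=\nabla\wt G=o(|u|^{2^*-1})$ as $|u|\to\infty$. For some $c,C,R_0,\alpha>0$, the function $D(u):=2^*\wt G(u)-\langle\wt g(u),u\rangle$ satisfies
\[
D(u)\ge c|u|^{2+\alpha},\qquad\operatorname{Re}\bigl(\bar u_i\wt g_i(u)\bigr)\le CD(u)\qquad\text{for }|u|\ge R_0\text{ and every }i.
\]
\end{itemize}

\begin{Th}\label{th:3}
Assume (A0), (A1) with $w_i=e_i$, and (A5). For every $\rho\in(0,\infty)^K$, problem \eqref{eq:rho} has a sequence of exponentially decaying solutions of the form \eqref{eq:vortex}, with $\la_i>0$ and $\vp_i\ge0$, along which $J\to\infty$.
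\end{Th}

This applies to the model nonlinearities of \cite{MS}, such as
\[
\wt G(u)=\sum_i\mu_i|u_i|^{p_i}+\sum_j\beta_j\prod_i|u_i|^{r_{i,j}},\qquad\mu_i>0,\ \beta_j\ge0,\ r_{i,j}\in\{0\}\cup(1,\infty),
\]
with $p_i$ and $\sum_ir_{i,j}$ anywhere in $(2,2^*)$. No smallness of the masses or bound on the energy level is assumed. To our knowledge, existence for all charges was not known in the generality of Theorems \ref{th:1} and \ref{th:2}, nor for all masses in that of Theorem \ref{th:3}.

The range of exponents is natural. If $G$ is homogeneous of degree $2_N$, the Nehari and Poho\v zaev identities and the Gagliardo--Nirenberg inequality rule out small charges. If $G\ge0$ is homogeneous of degree at least $2^*$, the same identities rule out solutions with positive frequencies. Our solutions are complex-valued excited states, and we make no claim about real or least energy solutions. Parallel weights and Sobolev critical coupling terms are not covered, and (A3) forces the $G_i$ to have comparable growth.

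Let us describe the approach. For large $k_j$, the $j$th component can concentrate on a circle, with a cross-section that solves a scalar equation in $\R^{N-1}$, where $2^*$ is subcritical. The difficulty is that a strong coupling excites the other components on that circle. In the subcritical case we choose $\la_1\ll\dots\ll\la_m$ and $k_1\gg\dots\gg k_m$. On each ring every other component is then suppressed, either by its frequency or by its centrifugal potential. These two orderings leave too little mass on the inner rings, so we replace each ring by a chain of rings of alternating sign. The radii and frequencies solve a variational inequality, and a balance of forces shows that none of its constraints is active.

The ansatz \eqref{eq:vortex} goes back to Lions \cite{Lions}. The ring shape of planar scalar vortices of large spin was described in \cite{PW,Miz}. For concentration on spheres and clustered layers see \cite{AMN,MNW}, and for normalized solutions concentrating on circles see \cite{GHT}. Copies of alternating sign are used to increase the mass on bounded domains in \cite{PV,Soave}, and degree methods for normalized systems appear in \cite{BZZ,CS}. The use of signed multipliers for inequality constraints was suggested to us by \cite{MS}.

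\section{The proof}

We treat the two cases together as long as possible. Let $d:=N-1$. In the subcritical case put $\Psi:=G_1$. In the critical case put $\Psi(s):=s^{2^*}$ and $p:=\bar p:=2^*$. For large $\om$ define $A=A(\om)\ge R_0$ by $\Psi(A)=\om A^2$. Then
\begin{equation}\label{eq:A}
t^{1/(\bar p-2)}\le A(t\om)/A(\om)\le t^{1/(p-2)}\quad\text{for }t\ge1.
\end{equation}
The rescaled nonlinearity $g_\om(v):=g(Av)/(\om A)$ satisfies
\begin{equation}\label{eq:g}
|g_\om(v)|\le C\bigl(|v|^{p-1}+|v|^{\bar p-1}+|v|/\om\bigr).
\end{equation}
Fix $\delta\in(0,1)$ such that $\delta^{p-2}\le1/4$ and $|g_\om(v)|\le|v|/4$ for $|v|\le\delta$ and all large $\om$.

Let $\cN$ be the set of locally Lipschitz $f\colon[0,\infty)\to\R$ such that, with $F(s):=\int_0^sf$,
\[
C_0^{-1}\le F(1)\le C_0,\qquad pF(s)\le sf(s)\le\bar pF(s),\qquad|f'(s)|\le C_0F(s)/s^2\ \text{ a.e.}
\]
This set is convex, and compact for locally uniform convergence. By (A2)--(A4) or (A5), every sequence $\om\to\infty$ has a subsequence along which $g_\om\to g_\infty$ locally uniformly. We fix $C_0$ so large that $\cN$ contains $s^{p-1}$ and all the functions $s\mapsto g_{\infty,i}(se_i)$. The latter are odd by (A1). In the critical case $g_{\infty,i}(v)=\theta_i|v_i|^{2^*-2}v_i$.

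Let $\cK$ be the set of positive radial solutions, vanishing at infinity, to the equations
\begin{equation}\label{eq:lim}
-\Delta U+\nu U=f(U)\quad\text{in }\R^d,\qquad f\in\cN,\quad\nu\in[1,2].
\end{equation}
Its properties are collected in Appendix \ref{AppB}. Fix a nonzero, radial, radially nonincreasing $\zeta\in C_0^\infty(\R^d)$ supported in the unit ball. By Lemma \ref{lem:K} there are $C_1,L>1$ and $c_1>0$ such that every $U\in\cK$ satisfies
\begin{equation}\label{eq:K}
U<C_1,\qquad U(\xi)<\delta/2\ \text{ for }|\xi|\ge L,\qquad\int_{\R^d}\partial_1U\,\partial_1\zeta\,d\xi>c_1.
\end{equation}

We will often use the following comparison estimates, valid in any dimension.

\begin{Lem}\label{lem:comp}
(a) Let $\nu>0$, $M\ge0$, and $\eps\in(0,1)$. If $w\ge0$ is continuous and $-\Delta w+\nu w\le M$ weakly in $B(x,R)$, then $w(x)\le M/\nu+C_\eps e^{-(1-\eps)\sqrt\nu R}\sup w$.\\
(b) If $\nu,R\ge1$, $\nu/2\le W\le2\nu$, and $|-\Delta w+Ww|\le M$ in $B(x,R)$, then
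\[
\nu|w(x)|+\|w\|_{C^{1,1/2}(B(x,1/4))}\le C\bigl(M+e^{-c\sqrt\nu R}\sup|w|\bigr).
\]
\end{Lem}
\begin{proof}
For (a), compare $w-M/\nu$ with the radial solution to $\Delta h=\nu h$. For (b), apply (a) to $|w|$ at the points of $B(x,1/2)$. This bounds $\nu w$, hence $\Delta w$, and interior estimates conclude.
\end{proof}

We now describe the configurations of rings. Let $n\to\infty$ and $\ell:=(n^3)!$. For large $n$, $\ell\ge e^{n^3}$ and $\ell$ is divisible by any given integer. For each $n$ we are given:
\begin{itemize}
\item nonzero integers $k_i$ of the form $w_i\cdot\tau$, with the same $\tau$ for all $i$;
\item at most $n^C$ \emph{rings} $a$, each with a \emph{type} $j(a)\in\{1,\dots,K\}$ and a sign $\sigma_a=\pm1$;
\item a compact convex finite-dimensional set $P_n$ of parameters, on which frequencies $\la_i>0$ and radii $r_a>0$ depend continuously.
\end{itemize}
Put $r_*:=\frac12\min_ar_a$ and
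\[
V_i(r):=\la_i+\frac{k_i^2}{r^2},\qquad V(r):=\min_iV_i(\max\{r,r_*\}),\qquad\om_a:=V(r_a),\qquad A_a:=A(\om_a).
\]
The sets $P_n$ will be chosen in the proofs of the theorems so that the following hold uniformly on $P_n$.
\begin{itemize}
\item[(P1)] $\min_i\la_i\to\infty$; \ $\la_i,|k_i|,r_a,1/r_a\le\ell^C$; \ $\om_a\ge\ell^c$; \ $r_a\sqrt{\om_a}\ge c\ell$.
\item[(P2)] $\sqrt{\om_a}\,|r_a-r_b|\ge cn$ for $a\ne b$.
\item[(P3)] In the subcritical case, $V_i(r_a)/V_{j(a)}(r_a)\to\infty$ for $i\ne j(a)$. In the critical case, $V_i(r_a)\le2\om_a$ for every $i$.
\end{itemize}
Here and below $c,C>0$ do not depend on $n$, and $n$ is large. Note that $\nu_a:=V_{j(a)}(r_a)/\om_a\in[1,2]$, and $\nu_a=1$ in the subcritical case. Since $|V_i'|\le2V_i/r$ and $r^2V_i$ is nondecreasing, (P1) gives
\begin{equation}\label{eq:slow}
|(V^{-1/2})'|\le C/\ell.
\end{equation}

Let $y:=(r,z)$ and $y_a:=(r_a,0)$. Near the ring $a$ we use the variables
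\[
\xi:=\sqrt{\om_a}\,(y-y_a)\in\R^d,\qquad v^a(\xi):=\vp(y)/A_a.
\]
We set $\varrho(y):=\min_a\sqrt{\om_a}\,|y-y_a|$ and $Z_a(y):=\om_aA_a\,\partial_1\zeta(\xi)\,e_{j(a)}$.

By (A1), $g$ maps $\R^K$ to $\R^K$, and \eqref{eq:vortex} turns \eqref{eq} into $-\Delta\vp_i+V_i\vp_i=g_i(\vp)$. Here $\Delta=\partial_r^2+r^{-1}\partial_r+\Delta_z$ is the Laplacian of $\R^N$. For $t\in[0,1]$ consider the auxiliary problem
\begin{equation}\label{eq:aux}
-\Delta\vp_i+V_i\vp_i=g_i^t(r,\vp)+\sum_ac_aZ_{a,i},\qquad\int_{\R^d}v^a_{j(a)}\,\partial_1\zeta\,d\xi=0\ \text{ for every }a,
\end{equation}
with unknowns $\vp$ and $(c_a)$, where
\[
g_i^t(r,\vp):=(1-t)g_i(\vp)+tVA(V)^{2-p}|\vp_i|^{p-2}\vp_i.
\]

Let $X$ be the space of continuous $O(2)\times O(N-2)$-invariant maps $\vp\colon\R^N\to\R^K$ with $\|\vp\|_X:=\sup e^{|x|}|\vp|<\infty$. We invert $-\Delta+V_i$ by
\[
h\mapsto e^{-\ii k_i\vartheta}(-\Delta+\la_i)^{-1}(he^{\ii k_i\vartheta}).
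\]
In particular, the function $u$ in \eqref{eq:vortex} belongs to $W^{2,s}_{\rm loc}(\R^N)$ for all $s<\infty$ and vanishes on the axis $r=0$. Writing the constraints as $c_a=c_a-\int v^a_{j(a)}\partial_1\zeta\,d\xi$, we see that \eqref{eq:aux} is a fixed point equation for a map $\cT_t$ of $(\vp,(c_a))$. This map is continuous and compact, jointly with $t$ and the parameters. Indeed, by (A0), $e^{|x|}g^t(r,\vp)\to0$ at infinity uniformly on bounded subsets of $X$, and $\la_i>1$.

Let $\cO$ be the set of parameters in $P_n$ and pairs $(\vp,(c_a))$ such that, for every $a$ and $j=j(a)$:
\begin{itemize}
\item[(O1)] $|\vp|<\delta A(V)$ where $\varrho\ge L$;
\item[(O2)] $|v^a|<C_1$, $\sigma_av^a_j>-\delta$, and $|v_i^a|<\delta$ for $i\ne j$, where $|\xi|\le L$;
\item[(O3)] $-\sigma_a\int v_j^a\,\partial_1^2\zeta\,d\xi>c_1$ and $|c_a|<1$;
\item[(O4)] $\|\vp\|_X<C_n$, with $C_n$ fixed below.
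\end{itemize}
It is bounded and relatively open. We call a solution to \eqref{eq:aux} \emph{admissible} if it satisfies (O1)--(O3) with weak inequalities.

For an admissible solution, Kato's inequality and the choice of $\delta$ yield
\begin{equation}\label{eq:Kato}
-\Delta|\vp|+V|\vp|\le|g^t(r,\vp)|\le\tfrac14V|\vp|\quad\text{in }\{\varrho>L\}.
\end{equation}
This holds across the axis, because the axis has zero capacity and $|\vp|=|u|$ is locally Lipschitz. Suppose $2L<S\le\min\{\varrho(y),\ell\}$. Then \eqref{eq:slow} gives $V(r)^{-1/2}\le C|y-y_a|/S$ for every $a$. Hence the ball about $x$ of radius $cSV(r)^{-1/2}$ lies in $\{\varrho>L\}$, and $V$ is comparable to $V(r)$ there. We apply Lemma \ref{lem:comp} (a) on this ball. We also apply it on the ball of radius $\frac12\min_a|y-y_a|$, using $V\ge\min_i\la_i\to\infty$. This gives
\begin{equation}\label{eq:decay}
|\vp|\le CA(V)e^{-c\min\{\varrho,\ell\}},\qquad|\vp|\le\ell^Ce^{-\min_a|y-y_a|}.
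\end{equation}
We fix $C_n$ so large that the second bound implies (O4).

\begin{Lem}\label{lem:limit}
Take admissible solutions with $n\to\infty$, arbitrary parameters, and arbitrary $t$, and choose a ring $a$ for each of them. Up to a subsequence, $j(a)=j$ and $\sigma_a=\sigma$ are constant, $c_a\to0$, and $v^a\to\sigma Ue_j$ in $C^1_{\rm loc}(\R^d)$. Here $U\in\cK$ solves \eqref{eq:lim} with $\nu=\lim\nu_a$ and $f(s)=(1-t_\infty)g_{\infty,j}(se_j)+t_\infty s^{p-1}$, where $t_\infty=\lim t$.
\end{Lem}
\begin{proof}
By (O1), (O2), (P2), and \eqref{eq:slow}, $v^a$ is locally bounded. Lemma \ref{lem:comp} (b) gives a limit $v$ in $C^1_{\rm loc}$. The term $r^{-1}\partial_r$ disappears in the limit by (P1), and $v$ decays exponentially by \eqref{eq:decay}.

Let $i\ne j$. In the subcritical case $v_i=0$ by (P3) and Lemma \ref{lem:comp} (b). In the critical case the limit system is decoupled and $|v_i|\le\delta$. Thus $-\Delta|v_i|+\frac34|v_i|\le0$ in $\R^d$, and again $v_i=0$.

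Hence $U:=\sigma v_j$ solves $-\Delta U+\nu U=f(U)+\sigma c_\infty\partial_1\zeta$, where $c_\infty:=\lim c_a$ and $f$ also denotes the limit nonlinearity for negative arguments. Testing with $\partial_1U$ gives $c_\infty\int\partial_1\zeta\,\partial_1U=0$. By (O3), $c_\infty=0$ and $U\ne0$. Since $U\ge-\delta$ and $|f(s)|\le|s|/4$ for $|s|\le\delta$, the maximum principle gives $U>0$.

By the symmetry theorem recalled in Appendix \ref{AppB} and the symmetry in $z$, we have $U=U_0(\cdot-(s,0))$ with $U_0\in\cK$ strictly decreasing. The constraint in \eqref{eq:aux} reads
\[
\int_{\{\xi_1>0\}}\bigl(U_0(\xi-(s,0))-U_0(\xi+(s,0))\bigr)\partial_1\zeta\,d\xi=0,
\]
which forces $s=0$.
\end{proof}

\begin{Prop}\label{prop:deg}
Let $n$ be large. Let $\Phi$ be a continuous function of the parameters, $\vp$, and $(c_a)$, with values in the space containing $P_n$. Then there are a point of $P_n$ and an admissible solution to \eqref{eq:aux} with $t=0$ at which $\Phi$ belongs to the outer normal cone of $P_n$.
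\end{Prop}
\begin{proof}
By Lemma \ref{lem:limit}, \eqref{eq:K}, and an argument by contradiction, admissible solutions satisfy (O2) and (O3) strictly for large $n$. The same is true for (O1): use Lemma \ref{lem:limit} at points where $\varrho$ stays bounded, and \eqref{eq:decay} where $\varrho\to\infty$. So $\cT_t$ has no fixed points on the relative boundary of $\cO$. In view of Lemma \ref{lem:VI} and homotopy invariance, it is enough to show that $\cT_1$ has index $\pm1$ for fixed parameters.

Let $U_\nu$ be the positive radial solution to $-\Delta U+\nu U=U^{p-1}$. Let $\chi$ be a cut-off function equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Define
\[
\vp^0:=\sum_a\sigma_aA_a\,\chi(|\xi|/\sqrt n)\,U_{\nu_a}(\xi)\,e_{j(a)}.
\]
The summands have disjoint supports by (P2). On continuous invariant functions vanishing at infinity we use the norms
\[
\|\psi\|_*:=\sup\frac{|\psi|}{A(V)},\qquad\|h\|_{**}:=\sup\frac{|h|}{VA(V)}.
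\]
The pair $(\vp^0,0)$ satisfies the constraints, and it solves the equation with $t=1$ up to an error $o(1)$ in $\|\cdot\|_{**}$.

We claim that the linearization of \eqref{eq:aux} at $(\vp^0,0)$ has a uniformly bounded inverse in these norms, with the maximum norm on the finite-dimensional components. By the Fredholm alternative only the a priori bound is needed. Suppose that $\|\psi\|_*+\max_a|c_a|=1$ while the data tend to $0$.

Near any ring the rescaled functions converge to a bounded limit $\psi^\infty$. Its components $i\ne j$ vanish, as in Lemma \ref{lem:limit}, and
\[
-\Delta\psi^\infty_j+\nu\psi^\infty_j-(p-1)U_\nu^{p-2}\psi^\infty_j=c_\infty\partial_1\zeta,\qquad\int\psi^\infty_j\,\partial_1\zeta\,d\xi=0.
\]
Then $\psi^\infty_j$ decays exponentially, and testing with $\partial_1U_\nu$ gives $c_\infty=0$. By nondegeneracy and the symmetry in $z$, $\psi^\infty_j$ is a multiple of $\partial_1U_\nu$. The constraint makes it zero. At points where $\varrho\to\infty$, the derivative of $g^1$ at $\vp^0$ is $o(V)$. There, Kato's inequality and Lemma \ref{lem:comp} (a), on the balls used for \eqref{eq:decay}, give $|\psi|=o(A(V))$. This contradicts the normalization and proves the claim.

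Since $s\mapsto|s|^{p-2}s$ is of class $C^1$, the contraction principle gives exactly one solution in a ball about $(\vp^0,0)$ of small radius independent of $n$. This solution is nondegenerate and lies at distance $o(1)$ from the centre. It is admissible by \eqref{eq:K}, so it belongs to $X$ by \eqref{eq:decay}. Conversely, every admissible solution with $t=1$ lies in this ball, by Lemma \ref{lem:limit}, the uniqueness of $U_\nu$, and \eqref{eq:decay}. Hence the index is $\pm1$.
\end{proof}

From now on $t=0$ and $\vp$ is admissible. We call a quantity \emph{negligible} if it is $O(\ell^{-s})$ for every $s$. By \eqref{eq:decay} and interior estimates,
\[
|u|+|\nabla u|\le\exp\bigl(-c\ell^{1/4}-c\min\nolimits_a|y-y_a|\bigr)\quad\text{where }\varrho\ge\ell^{1/4}.
\]
So this region contributes negligibly to all the integrals below.

In the region $|\xi|\le3\sqrt\ell$ about a ring $a$, \eqref{eq:slow} shows that $V/\om_a\to1$, and that $\varrho$ is, up to $O(1)$, the distance in $\xi$ to the nearest centre of a ring. By \eqref{eq:g} and \eqref{eq:decay}, the factor $\frac14$ in \eqref{eq:Kato} can be replaced there by an arbitrarily small one where $\varrho$ is large. Lemma \ref{lem:comp} then gives, for every $\eps>0$,
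\begin{equation}\label{eq:sharp}
\sum_i\frac{V_i}{\om_a}|v_i^a|+|\nabla v^a|\le C_\eps e^{-(1-\eps)\varrho}\quad\text{for }|\xi|\le\sqrt\ell.
\end{equation}

Let the \emph{cell} $\cC_a$ be the set of $y$ with $\varrho(y)\le\ell^{1/4}$ whose nearest centre is $y_a$. Define
\begin{align*}
E(r)&:=\int_{\R^{N-2}}\frac12|\partial_r\vp|^2-\frac12|\nabla_z\vp|^2-\frac12\sum_iV_i\vp_i^2+G(\vp)\,dz,\\
T_a&:=\int_{\cC_a}\frac1r\Bigl(\sum_i\frac{k_i^2}{r^2}\vp_i^2-|\partial_r\vp|^2\Bigr)dy,\qquad\beta_a:=\int Z_a\cdot\partial_r\vp\,dy=-\int\partial_rZ_a\cdot\vp\,dy.
\end{align*}
One may think of $E$ as the force between neighbouring rings, and of $T_a$ as centrifugal force minus tension. Note that $\beta_a\ne0$ by (O3). Multiply \eqref{eq:aux} by $\partial_r\vp_i$, sum over $i$, and integrate with respect to $dy=dr\,dz$. If the strip $s\le r\le s'$ contains $\cC_a$ and overlaps no other cell, we obtain
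\begin{equation}\label{eq:force}
E(s')-E(s)=T_a-c_a\beta_a+\text{negligible}.
\end{equation}

Let $j=j(a)$, $\gamma_a:=k_j^2/(r_a^2\om_a)$, and $\kappa(U):=|\partial_1U|_2^2/|U|_2^2$. By Lemma \ref{lem:limit}, \eqref{eq:sharp}, and dominated convergence, there are $U_a\in\cK$ such that, uniformly,
\begin{align}
2\pi\int_{\cC_a}\vp_i^2\,r\,dy&=2\pi r_aA_a^2\om_a^{-d/2}|U_a|_2^2\bigl(\delta_{ij}+o(1)\bigr),\label{eq:mass}\\
T_a&=r_a^{-1}A_a^2\om_a^{1-d/2}|U_a|_2^2\bigl(\gamma_a-\kappa(U_a)+o(1)\bigr).\label{eq:T}
\end{align}
In the subcritical case $U_a$ solves \eqref{eq:lim} with $\nu=1$. In the critical case it solves \eqref{eq:lim} with $\nu=\nu_a$ and $f(s)=\theta_js^{2^*-1}$. Using also \eqref{eq:Poh}, the contribution of $\cC_a$ to $J(u)$ is
\begin{equation}\label{eq:J}
2\pi r_aA_a^2\om_a^{1-d/2}|U_a|_2^2\Bigl(\kappa(U_a)-\frac{\nu_a-\gamma_a}2+o(1)\Bigr).
\end{equation}

The next lemma says that rings of opposite signs repel each other.

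\begin{Lem}\label{lem:repel}
In the subcritical case, let $r_a<r_b$ be the radii of consecutive rings with the same type $j$ and opposite signs. If $\sqrt{\om_a}(r_b-r_a)\le Cn$, then
\[
E\Bigl(\frac{r_a+r_b}2\Bigr)\ge e^{-C'n}A_a^2\om_a^{(3-d)/2}.
\]
\end{Lem}
\begin{proof}
It suffices to argue along a subsequence of an arbitrary sequence. We use $v=v^a$ and translate $\xi=(\xi_1,\xi')$ so that the two centres are $\xi^\mp=(\mp H,0)$, with $cn\le H\le Cn$. Fix $\eps\in(0,1/3)$ such that $(p-1)(1-\eps)\ge1+3\eps$.

In the ball $|\xi|\le2n^2$ put $h:=-\Delta_\xi v_j+v_j$. There, the first order term, the variation of $V_j/\om_a$, and the linear term in \eqref{eq:g} are $O(\ell^{-c})=O(e^{-cn^3})$. Hence \eqref{eq:sharp} gives
\[
|h|+|g_{\om_a}(v)|\le Ce^{-(1+3\eps)\varrho}.
\]
By Lemma \ref{lem:limit}, $h(\xi^\mp+\cdot)\to\pm\sigma f(U^\mp)$ locally uniformly, with $U^\mp\in\cK$ and $\sigma=\sigma_a$.

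Let $\cG$ be the fundamental solution of $-\Delta+1$ in $\R^d$. Recall that $\cG(\xi)\sim c|\xi|^{(1-d)/2}e^{-|\xi|}$ and $\nabla\cG/\cG+\xi/|\xi|\to0$ at infinity. Extend $h$ by zero. By Lemma \ref{lem:comp}, $v_j=\cG*h+O(e^{-cn^2})$ in $C^1(\{|\xi|\le n^2\})$.

Split $h$ into at most $n^C$ pieces according to the nearest centre. Each piece decays at a rate greater than $1$. So its potential and the gradient of its potential are bounded by $C\cG(\xi-\text{centre})$ away from the centre.

Consider the hyperplane $\xi_1=0$, and write $\cG_0:=\cG(H,\xi')$. If $|\xi'|\le H^{2/3}$, all the centres other than $\xi^\mp$ are farther away by at least $cn$, owing to (P2). They contribute $o(\cG_0)$. For the two nearest pieces, dominated convergence gives, uniformly for $|\xi'|\le H^{2/3}$,
\[
v_j=\sigma\bigl(b^--b^++o(1)\bigr)\cG_0,\qquad\partial_1v_j=-\sigma\bigl(b^-+b^++o(1)\bigr)\cG_0,\qquad\nabla_{\xi'}v_j=o(\cG_0),
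\]
where $b^\mp:=\int f(U^\mp)e^{\xi_1}d\xi>0$.

For $i\ne j$ and $|\xi'|\le n^2$, apply Lemma \ref{lem:comp} (b) on balls of radius $\eps\varrho$ and use (P3). This gives $(V_i/\om_a)|v_i|+|\nabla v_i|\le Ce^{-(1+\eps)\varrho}$. The rescaled term $G(\vp)$ is $O(e^{-(2+2\eps)\varrho})$ there.

Therefore the rescaled integrand of $E$ equals $(2b^-b^++o(1))\cG_0^2$ for $|\xi'|\le H^{2/3}$. This region contributes at least $n^{-C}e^{-2H}$. The region $H^{2/3}\le|\xi'|\le n^2$ contributes $O(n^Ce^{-2H-cH^{1/3}})$. The rest contributes $O(e^{-n^2})$ by \eqref{eq:sharp}. Scaling back, we conclude.
\end{proof}

We also need a basis of weights adapted to $q$. The construction is the pulling procedure from the theory of triangulations.

\begin{Lem}\label{lem:basis}
In the proof of Theorem \ref{th:1} we may assume that $w_1,\dots,w_m$ is a basis of the span of the weights, that $q=\sum_{j\le m}q_jw_j$ with all $q_j>0$, and that in each expansion $w_i=\sum_{j\le m}\alpha_{ij}w_j$ the last nonzero coefficient is positive.
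\end{Lem}
\begin{proof}
Take a subspace $W$ of least dimension such that $q$ is in the cone generated by the weights lying in $W$. The vectors $u$ with $u_i=0$ whenever $w_i\notin W$ are exactly those fixed by all $\tau\perp W$. So $g$ maps the space of these vectors into itself. We restrict the system to this space and rename $m:=\dim W$.

We construct by induction on the dimension a basis with the last property and with all $q_j\ge0$. The case of dimension one is trivial. Otherwise pick any weight and call it $w_m$. Since the cone is closed and contains no line, there is a largest $q_m\ge0$ such that $q-q_mw_m$ is in the cone. This point lies on a facet whose defining functional is nonnegative on all the weights and positive at $w_m$. Apply the induction hypothesis to the weights on that facet. All the other weights have $\alpha_{im}>0$.

Finally, all $q_j>0$ by the minimality of $W$.
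\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
\emph{Step 1: the parameters.} Let $\mu(\om):=A(\om)^2\om^{-N/2}$. By \eqref{eq:A} and $2_N<p\le\bar p<2^*$, there is $s_*>0$ such that
\begin{equation}\label{eq:mu}
t^{-1}\le\mu(t\om)/\mu(\om)\le t^{-s_*}\quad\text{for }t\ge1.
\end{equation}
For $j\le m$ let $k_j:=n^{m-j}\ell$. Define $\Om_1$ by $k_1\mu(\Om_1)=1$, and put
\[
\Om_j:=n^{j-1}\Om_1,\qquad R_j:=k_j/\sqrt{\Om_j},\qquad M_j:=\bigl\lceil1/(k_j\mu(\Om_j))\bigr\rceil.
\]
Then $\ell^c\le\Om_j\le\ell^C$, $M_j\le n^{2m}$, and $1\le M_jk_j\mu(\Om_j)\le2$.

We take $M_j$ rings of type $j$ with alternating signs. Given $B,B'>1$, the set $P_n$ is defined by the following conditions for $j\le m$:
\begin{equation}\label{eq:P}
\frac{\Om_j}B\le\la_j\le B\Om_j,\qquad r_{j,1}\ge\frac{R_j}{B'},\qquad r_{j,a+1}-r_{j,a}\ge\frac n{\sqrt{\Om_j}},\qquad r_{j,M_j}\le B'R_j.
\end{equation}
For $i>m$ put $\la_i:=\sum_j\alpha_{ij}\la_j$ and $k_i:=\sum_j\alpha_{ij}k_j$. Then $\la_i=w_i\cdot\tau$ for some $\tau$ and all $i$, and $\la_i\ge c\Om_1$ by Lemma \ref{lem:basis}. The $\alpha_{ij}$ are rational, so for large $n$ the $k_i$ are nonzero, pairwise distinct integers.

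Let us check (P3) on a ring of type $j$, where $V_j$ and $k_j^2/r^2$ are comparable to $\Om_j$. Let $i\ne j$. If $\alpha_{ih}\ne0$ for some $h>j$, then $\la_i\ge cn\Om_j$. Otherwise $\alpha_{ih}\ne0$ for some $h<j$, because $w_i$ is not parallel to $w_j$, and then $|k_i|\ge cnk_j$. So (P3) holds. Properties (P1) and (P2) follow, since $R_j/R_{j+1}=n^{3/2}$.

By Lemma \ref{lem:K}, $\frac13<\kappa_p\le\kappa(U_a)\le\kappa_{\bar p}<1$. Moreover, $\gamma_a=(1+\la_jr_a^2/k_j^2)^{-1}$. The constant $B$ will be fixed in Step 3, and we choose $B'$ so large that
\begin{equation}\label{eq:B}
(1+B/B'^2)^{-1}>\kappa_{\bar p},\qquad(1+B'^2/B)^{-1}<\kappa_p.
\end{equation}
Let $Q_j:=\sum_i\alpha_{ij}|u_i|_2^2$, so that $Q(u)=\sum_jQ_jw_j$. We apply Proposition \ref{prop:deg} to the map $\Phi$ whose $r_a$-component is $c_a\beta_a$ and whose $\la_j$-component is $Q_j-q_j$.

\emph{Step 2: all $c_a$ vanish.} Fix $j$ and number its rings $a=1,\dots,M$, where $M=M_j$. The normal cone condition provides $\eta_0,\dots,\eta_M\ge0$ such that
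\[
c_a\beta_a=\eta_a-\eta_{a-1}.
\]
Here $\eta_0$ and $\eta_M$ correspond to the bounds on $r_1$ and $r_M$ in \eqref{eq:P}, and the other $\eta_a$ to the gaps $r_{a+1}-r_a$. Each of them vanishes unless its constraint is active.

Let $s_a:=(r_a+r_{a+1})/2$ for $0<a<M$, $s_0:=r_1-\sqrt{\ell/\Om_j}$, and $s_M:=r_M+\sqrt{\ell/\Om_j}$. Put $S_a:=E(s_a)+\eta_a$. By \eqref{eq:force},
\begin{equation}\label{eq:S}
S_a-S_{a-1}=T_a+\text{negligible}.
\end{equation}
Call an index $a$ a \emph{break} if $a\in\{0,M\}$ or $r_{a+1}-r_a\ge\sqrt{\ell/\Om_j}$. At a break $E(s_a)$ is negligible. The rings between consecutive breaks form a \emph{cluster}. A cluster has width $o(R_j)$, so $\gamma_a$ is constant on it up to $o(1)$, and it cannot touch both $R_j/B'$ and $B'R_j$. In particular, $\eta_a=0$ at some break.

Summing \eqref{eq:S} from that break and using \eqref{eq:T}, we get
\[
|S_a|\le Cn^{2m}\ell^{-1}A(\Om_j)^2\Om_j^{(3-d)/2}\quad\text{for every }a.
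\]
If a gap constraint were active, Lemma \ref{lem:repel} would give $S_a\ge E(s_a)\ge e^{-Cn}A(\Om_j)^2\Om_j^{(3-d)/2}$. This is impossible, since $\ell\ge e^{n^3}$. Hence $\eta_1=\dots=\eta_{M-1}=0$.

Suppose that $r_1=R_j/B'$. By \eqref{eq:B} and \eqref{eq:T}, $T_a\ge\ell^{-C}$ on the first cluster. But \eqref{eq:S} shows that the sum of these $T_a$ is $-\eta_0\le0$ up to a negligible term, a contradiction. Likewise, if $r_M=B'R_j$, then $T_a\le-\ell^{-C}$ on the last cluster, while their sum is $\eta_M\ge0$ up to a negligible term.

So all $\eta_a$, and hence all $c_a$, vanish. Thus $u$ solves \eqref{eq}. Moreover, the sum of the $T_a$ over each cluster is negligible, whence
\begin{equation}\label{eq:gamma}
\kappa_p-o(1)\le\gamma_a\le\kappa_{\bar p}+o(1)\quad\text{for every ring }a.
\end{equation}

\emph{Step 3: the charge.} For a ring of type $j$ we have
\[
\om_a=\frac{\la_j}{1-\gamma_a},\qquad r_aA_a^2\om_a^{-d/2}=k_j\gamma_a^{-1/2}\mu(\om_a).
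\]
Since $M_jk_j\mu(\Om_j)\in[1,2]$, the error terms in \eqref{eq:mass} add up to $o(1)$. By \eqref{eq:mu}, \eqref{eq:gamma}, and the compactness of $\cK$, there is $C_*$, independent of $B$ and $B'$, such that for large $n$
\[
C_*^{-1}\frac{\mu(\la_j)}{\mu(\Om_j)}\le Q_j\le C_*\frac{\mu(\la_j)}{\mu(\Om_j)}.
\]
Fix $B$ so that $C_*B^{-s_*}<q_j<C_*^{-1}B^{s_*}$ for every $j$. Then $Q_j-q_j$ is positive if $\la_j=\Om_j/B$ and negative if $\la_j=B\Om_j$. Both possibilities contradict the normal cone condition. Hence $\la_j$ is an interior point of its interval and $Q_j=q_j$, so $Q(u)=q$.

Finally, \eqref{eq:gamma} gives $\kappa(U_a)-\frac12(1-\gamma_a)\ge\frac12(3\kappa_p-1)-o(1)$. By \eqref{eq:J}, $J(u)\ge c\Om_1\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Let $\mathfrak t\subset\mathfrak h$ consist of the matrices $\operatorname{diag}(w_i\cdot\tau)$. We have $Q_\Gamma(\gamma u)=\gamma Q_\Gamma(u)\gamma^{-1}$ for $\gamma\in\Gamma$, and $\Gamma$ maps solutions to solutions. Every element of $\mathfrak h$ is conjugate under $\Gamma$ to an element of $\mathfrak t$. So we may assume that $Q_\Gamma(v)\in\mathfrak t$.

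Let $u$ be given by Theorem \ref{th:1} with $q=Q(v)\ne0$. Since the winding numbers are distinct, the Gram matrix of $u$ is diagonal. Hence $Q_\Gamma(u)$ commutes with the maximal torus, and so it belongs to $\mathfrak t$. The scalar products of $Q_\Gamma(u)$ and $Q_\Gamma(v)$ with $\operatorname{diag}(w_i\cdot\tau)$ both equal $q\cdot\tau$. Therefore $Q_\Gamma(u)=Q_\Gamma(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
We take one ring of each type $j\in\{1,\dots,K\}$, with positive sign. Let $b_j:=2\pi|U|_2^2$, where $U$ is the positive radial solution to $-\Delta U+U=\theta_jU^{2^*-1}$ in $\R^d$. Choose rational $t_j\in[1,1.1]$ so that the numbers $R_j:=\rho_j\sqrt{t_j/b_j}$ are distinct. Choose disjoint compact intervals $I_j\subset(0,\infty)$ with $R_j$ in their interiors. Put $k_j:=t_j\ell$, and define $P_n$ by
\[
r_j\in\sqrt\ell\,I_j,\qquad\ln\ell\le\la_j\le\eps\ell.
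\]
For small $\eps>0$, (P1)--(P3) hold and every $\om_j$ is comparable to $\ell$.

Since $g_i(\vp)=0$ when $\vp_i=0$, the function $G(\vp_1^+,\dots,\vp_K^+)$ is of class $C^1$, with gradient $g(\vp^+)$. The proofs of Lemma \ref{lem:limit} and Proposition \ref{prop:deg} apply without change to this truncation, because all the signs are positive. We use the map $\Phi$ with $r_j$-component $\rho_j^2-|u_j|_2^2$ and $\la_j$-component $c_j\beta_j$. The resulting solution has $\vp_j>0$ on the support of $Z_j$, by Lemma \ref{lem:limit}. Hence $-\Delta\vp_j+V_j\vp_j=0$ in $\{\vp_j<0\}$, and this set is empty by the maximum principle. So $\vp$ solves \eqref{eq:aux} without truncation.

\emph{Step 1: the masses.} By \eqref{eq:mass} and scaling,
\[
|u_j|_2^2=\frac{b_jR^2}{\sqrt{t_j^2+R^2\la_j/\ell}}+o(1),\qquad R:=r_j/\sqrt\ell.
\]
For small $\eps$, the quantity $\rho_j^2-|u_j|_2^2$ is thus positive at the left end of $I_j$ and negative at the right end. The normal cone condition gives $|u_j|_2=\rho_j$ for every $j$.

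\emph{Step 2: $\la_j<\eps\ell$.} Suppose that $\la_j=\eps\ell$. By Lemma \ref{lem:K}, $\kappa(U_j)=\nu_j$, so $\gamma_j-\kappa(U_j)=-\la_j/\om_j\le-c\eps$. By \eqref{eq:force} and \eqref{eq:T}, $c_j\beta_j<0$. This contradicts the normal cone condition.

\emph{Step 3: $\la_j>\ln\ell$.} Suppose that $\la_j=\ln\ell$. Now the leading term in \eqref{eq:T} vanishes, so we need an exact identity. Let $\wt u:=\chi(|\xi|/\sqrt\ell)u$ in the variables of the ring $j$. Up to a negligible error, $\wt u$ solves \eqref{eq} with the additional term $c_jZ_je^{\ii k_j\vartheta}$. We test with $x\cdot\nabla\wt u+\frac{N-2}2\wt u$. The Laplacian and the critical terms give no contribution, and so
\begin{equation}\label{eq:locPoh}
2\pi r_j^2c_j\beta_j\bigl(1+o(1)\bigr)=\frac{N-2}2\int_{\R^N}D(\wt u)\,dx-\sum_i\la_i|\wt u_i|_2^2+\text{negligible}.
\end{equation}
Let $I:=\int_{\{|\wt u|\ge R_0\}}D(\wt u)\,dx$. The region $|\xi|\le1$ carries a mass bounded away from zero, and $|u|\ge cA_j$ there. So (A5) gives $I\ge cA_j^\alpha\ge\ell^c$. Where $|\wt u|\le R_0$ we have $|D(\wt u)|+|\wt u||\wt g(\wt u)|\le C|\wt u|^2$, and the integral of $|\wt u|^2$ is bounded.

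For $i\ne j$, test the $i$th equation with $\wt u_i$. On the support of $\wt u$ we have $k_i^2/r^2\ge c\ell$. There we also have $|\wt u_i|^{2^*-2}=o(\ell)$, by Lemma \ref{lem:limit} and \eqref{eq:sharp}. Using (A5), we obtain $\ell|\wt u_i|_2^2\le C_2(I+1)$, with $C_2$ independent of $\eps$. Hence the right-hand side of \eqref{eq:locPoh} is at least
\[
\Bigl(\frac{N-2}2-KC_2\eps\Bigr)I-\rho_j^2\ln\ell-C.
\]
This is positive if $\eps$ is small and $n$ is large. Thus $c_j\beta_j>0$, again a contradiction.

So every $\la_j$ is an interior point of its interval, and $c_j=0$. Hence $u$ solves \eqref{eq:rho}. By \eqref{eq:J}, $J(u)\ge c\ell\to\infty$.
\end{proof}

\appendix
\section{Fixed points with inequality constraints}

The next lemma combines the Leray--Schauder degree with the projection argument for variational inequalities, cf. \cite{HS}.

\begin{Lem}\label{lem:VI}
Let $P\subset\R^M$ be compact and convex, $Y$ a Banach space, and $\cO\subset P\times Y$ bounded and relatively open. Let $\cT\colon\overline\cO\to Y$ be continuous and compact, with $\cT(x,y)\ne y$ on the relative boundary of $\cO$. Suppose that, for some $x_0\in P$, the map $\cT(x_0,\cdot)$ has nonzero fixed point index on the corresponding slice of $\cO$. Then for every continuous $\Phi\colon\overline\cO\to\R^M$ there is $(x,y)\in\cO$ such that
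\[
\cT(x,y)=y\quad\text{and}\quad\Phi(x,y)\cdot(x'-x)\le0\ \text{ for all }x'\in P.
\]
\end{Lem}
\begin{proof}
Let $\Pi$ be the nearest point projection onto $P$, and let $R>\max_P|x|$. On the open set $\{(x,y):|x|<R,\ (\Pi x,y)\in\cO\}$ consider the compact homotopy
\[
(x,y)\mapsto\Bigl((1-s)\,\Pi\bigl(x+\Phi(\Pi x,y)\bigr)+sx_0,\ \cT(\Pi x,y)\Bigr),\qquad s\in[0,1].
\]
Its fixed points have $x\in P$, so none of them lies on the boundary. For $s=1$ the map takes values in $\{x_0\}\times Y$. By the reduction property its index is that of $\cT(x_0,\cdot)$. Hence there is a fixed point for $s=0$. The equation $x=\Pi(x+\Phi)$ is equivalent to the required inequality.
\end{proof}

\section{The cross-section equation}\label{AppB}

We use two known results in $\R^d$, $d\ge2$.

\emph{Symmetry} \cite{LiNi,SZ}. Let $h$ be locally Lipschitz on $[0,\infty)$ and nonincreasing near $0$, with $h(0)=0$. Then every positive solution to $-\Delta U=h(U)$ vanishing at infinity is radial and strictly decreasing about some point.

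\emph{Uniqueness and nondegeneracy} \cite{Kwong,CGNT}. Let $2<p<2d/(d-2)$, where the upper bound is $\infty$ if $d=2$. Then $-\Delta U+\nu U=U^{p-1}$ has exactly one positive radial solution vanishing at infinity. The kernel in $H^1(\R^d)$ of the linearized operator is spanned by $\partial_1U,\dots,\partial_dU$.

The first result applies to \eqref{eq:lim} because $f'(s)\to0$ as $s\to0$. The second applies to our exponent $p$ because $2^*<2d/(d-2)$. No uniqueness is needed for general $f$.

\begin{Lem}\label{lem:K}
The set $\cK$ is compact in $C^1_{\rm loc}(\R^d)$ and in $H^1(\R^d)$, and its elements satisfy $U(0)\ge c$ and $U\le Ce^{-|\xi|/2}$. Moreover, if $U\in\cK$ solves \eqref{eq:lim}, then
\[
\nu\kappa_p\le\kappa(U)\le\nu\kappa_{\bar p},\qquad\text{where }\kappa_s:=\frac{s-2}{2d-s(d-2)}.
\]
The function $s\mapsto\kappa_s$ is increasing on $[2,2^*]$, with $\kappa_{2_N}=1/3$ and $\kappa_{2^*}=1$.
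\end{Lem}
\begin{proof}
At the maximum point $f(U(0))\ge U(0)$, so $U(0)\ge c$.

Suppose that $U_k(0)\to\infty$. Divide $U_k$ by $U_k(0)$ and rescale lengths by $(F_k(U_k(0))/U_k(0)^2)^{1/2}$. In the limit we find a positive, radial, nonincreasing solution to $-\Delta W=f(W)$, with $W(0)=1$, $f\in\cN$, and $F(1)=1$. Since $F(s)/s$ is increasing, integrating the equation gives $-W'\ge crF(W)/W$. So $h:=F(W)/W^2$ satisfies $h'\le-crh^2$, whence $h\le Cr^{-2}$. As $F(W)\ge W^{2^*}$, we obtain $W\le Cr^{-(N-2)/2}$ and $F(W)\le Cr^{-N}$. By the mean value theorem, $|W'(r)|\le Cr^{-N/2}$ along a sequence $r\to\infty$. Along this sequence the Poho\v zaev identity gives
\[
\int_0^r\Bigl(dF(W)-\frac{d-2}2Wf(W)\Bigr)s^{d-1}ds=r^d\Bigl(\frac{W'^2}2+F(W)\Bigr)+\frac{d-2}2r^{d-1}WW'=O(1/r).
\]
The integrand is positive because $2^*(d-2)<2d$, a contradiction. So $\cK$ is bounded in $L^\infty$.

Fix $\delta_0>0$ such that $f(s)\le s/4$ on $[0,\delta_0]$ for all $f\in\cN$. Suppose that $U_k(r_k)=\delta_0$ with $r_k\to\infty$. A local limit $U$ solves \eqref{eq:lim} and decreases to some $s_0\ge\delta_0$ with $f(s_0)=\nu s_0$. For each $U_k$ the quantity $\frac12U'^2+F(U)-\frac\nu2U^2$ is nonincreasing and tends to $0$. So it is nonnegative, and the same holds for the limit $U$. But
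\[
F(s_0)-\frac\nu2s_0^2\le\Bigl(\frac1p-\frac12\Bigr)\nu s_0^2<0,
\]
a contradiction. Hence all $U\in\cK$ are smaller than $\delta_0$ outside a fixed ball. The exponential bound follows from Lemma \ref{lem:comp}, and compactness from elliptic estimates.

Finally, the Poho\v zaev and Nehari identities for \eqref{eq:lim} read
\begin{equation}\label{eq:Poh}
\int F(U)=\frac{d-2}2|\partial_1U|_2^2+\frac\nu2|U|_2^2,\qquad\int Uf(U)=d\,|\partial_1U|_2^2+\nu|U|_2^2.
\end{equation}
Together with $pF(s)\le sf(s)\le\bar pF(s)$, they give the bounds on $\kappa(U)$. The last statement follows by direct computation.
\end{proof}

\end{document}
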